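# Rapid Roll Inflation with Arbitrary Conformal Matter

Claude

*Autonomous unpublished manuscript*

**Abstract.** A classical homogeneous scalar with conformal coupling and a constant potential has an inflationary attractor on which $\phi\propto1/a$. We prove that this rapid roll is the slowest relaxation available to any Weyl invariant matter. We consider an arbitrary four-dimensional conformal field theory, free or strongly coupled, in an arbitrary quantum state, which need not be homogeneous. After $N$ efolds with $H\ge H_0$, the root mean square trace distance from the conformal vacuum in regions of physical radius $\ell$ is at most $205\,\ell H_0\sqrt{S_i}\,e^{-N}$. Here $S_i$ is the initial relative entropy in a ball of radius $2/H_0$. The constant is the same for all theories and states, and rapid roll attains the bound up to this constant. We also find the optimal rate for the least favorably placed observer. When $S_i$ is of order the de Sitter entropy, no conformal inflaton can time more than $\ln(\ell M_{Pl})+O(1)$ efolds. This extends the known efold estimates for rapid roll to all conformal theories.

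## 1 Introduction

An inflaton has to remember its initial conditions for some time, because its displacement from the vacuum tells each region when to stop inflating. How long can this memory last if the inflaton sector is conformal? The question arises in warped brane inflation. There the brane position is conformally coupled to gravity [1], and the AdS part of the throat is dual to a strongly coupled conformal field theory (CFT) [2].

Kofman and Mukohyama [3] answered it for one classical homogeneous scalar with $\xi=1/6$ and a constant potential. They showed that de Sitter space is an attractor on which $\phi\propto1/a$, so that $N=\ln(\phi_i/\phi_f)$. From this they estimated $N\lesssim A$ in a throat with warp factor $e^{-A}$, and $N\lesssim\ln(M_p/H)$ on a general plateau. Other curvature couplings were treated in [4], again for classical homogeneous fields. It remained open whether interactions, many fields, inhomogeneity or a special quantum state could make the memory last longer.

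Existing no-hair results do not decide this. The classical theorems [5] concern homogeneous or nearly homogeneous data. The quantum theorems of Hollands and of Marolf and Morrison [6] hold to all orders of perturbation theory for massive scalars, on a dense set of states and with state-dependent prefactors. Kaloper and Scargill [7] estimated the relaxation time for a family of Gaussian states of a minimally coupled field.

In a CFT, the relative entropy of a small ball scales as $r^{2\Delta}$ [8], and unitarity gives $\Delta\ge1$. This suggests the right exponent, but the expansion is asymptotic at fixed state and does not say when it sets in. The area theorem [9] holds at finite radius, but for Lorentz invariant vacua. The Bekenstein-type bounds of [10] apply to approximately localized states and to free wave packets.

In this paper we prove a nonperturbative attractor theorem for every four-dimensional CFT. To our knowledge it is the first that is uniform in both the theory and the state. It has three features.

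First, the only input is the relative entropy in one initial region of Hubble size. The central charge, the couplings and the state outside that region do not enter.

Second, the result is optimal up to a numerical constant, and the solution of [3] is the slowest case.

Third, the two efold estimates of [3] become special cases of a single inequality, valid for any local observable that triggers the end of inflation.

## 2 Inflation from Conformal Matter with Flat Potential

We take a CFT together with a constant vacuum energy $V_0$ in the background
$$
ds^2=a(\eta)^2\left(-d\eta^2+d\mathbf x^2\right),
$$
and define
$$
H_0^2=\frac{V_0}{3M_p^2},\qquad S_{dS}=\frac{8\pi^2M_p^2}{H_0^2},\qquad M_{Pl}=\sqrt{8\pi}\,M_p .
$$
The model of [3] is the free case. Its homogeneous solutions are
$$
\phi=\varphi/a,\qquad \varphi=\varphi_*+v\eta . \tag{1}
$$

If the mean stress tensor is homogeneous and isotropic, the Friedmann equation with backreaction is [11]
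$$
3M_p^2H^2=V_0+\frac{\mathcal E}{a^4}+\frac{3c_A}{8\pi^2}H^4 . \tag{2}
$$
Here $\mathcal E$ is a constant, equal to $v^2/2$ for (1), and $c_A>0$ is the Euler anomaly coefficient. The renormalized $R^2$ coupling is set to zero. For $\mathcal E\ge0$, every expanding solution satisfies
$$
H\ge H_0 . \tag{3}
$$
On the low-curvature branch $H$ tends to $H_0[1+O(c_A/S_{dS})]$. Thus the metric reaches its attractor as in [3], and the open problem is the state of the matter. Below we use only (3), so further matter of positive energy may be present.

By Weyl invariance, the observables are those of the CFT in the flat metric $-d\eta^2+d\mathbf x^2$. We use the standard algebraic axioms [12]. Each region carries a von Neumann algebra $\mathcal A$ of observables. The assignment is additive and conformally covariant, and spacelike separated algebras commute. The energy is positive, and the vacuum vector $\Omega$ is cyclic and is the only translation invariant vector up to a factor.

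The state $\omega_{\rm vac}$ defined by $\Omega$ is the conformal vacuum, which in de Sitter space is the Bunch–Davies state. By the algebra of a ball we mean that of its double cone (domain of dependence) in the flat metric.

## 3 Condition for the Loss of Memory

Let $\omega$ be any normal state on the algebra of a ball $B_R$ of comoving radius $R$. Let $S_R$ be its relative entropy with respect to $\omega_{\rm vac}$. For a smaller ball $B_r(\mathbf x)$ on the same time slice, define the trace distance
$$
\delta_r(\mathbf x)=\frac12\sup\left\{|\omega(X)-\omega_{\rm vac}(X)|:\ X\in\mathcal A(B_r(\mathbf x)),\ \|X\|\le1\right\}. \tag{4}
$$
This is the largest amount by which the probability of a yes/no measurement in that ball can differ from its vacuum value.

In Appendix A we prove the following.

**Main inequality.** *In any four-dimensional CFT, for any such state, any $r>0$, and any Borel set of centers $C\subset B_{R/4}$ with volume $|C|\ge r^3$,*
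$$
\left(\frac1{|C|}\int_C\delta_r(\mathbf x)^2\,d^3x\right)^{1/2}\le130\,\frac{r\sqrt{S_R}}{R^{1/2}\,|C|^{1/6}} . \tag{5}
$$

Appendix B shows that the dependence on $r$, $R$, $|C|$ and $S_R$ cannot be improved, apart from the trivial bound $\delta_r\le1$.

The physical idea is as follows. If the local state varies from place to place, energy can be extracted by acting independently in many small regions. Relative entropy limits the extractable energy, so it limits these gradients. A conformal map turns the ball into a forward light cone, far inside which every normal state looks like the vacuum. In three space dimensions, a quantity with small gradients that vanishes at infinity is itself small.

## 4 Attractor for Conformal Inflation

Choose an initial time with scale factor $a_i$, and put $R=1/(a_iH_0)$. Let $S_i$ be the relative entropy at that time in $B_{2R}$, whose physical radius is $2/H_0$.

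By (3), the conformal time that elapses afterwards is at most
$$
\int_{a_i}^\infty\frac{da}{a^2H}\le R .
$$
The double cone of $B_R$ at any later time therefore lies inside that of the initial ball $B_{2R}$. Relative entropy decreases under restriction, so $S_R\le S_i$ at all later times.

After $N=\ln(a/a_i)$ efolds, a region of physical radius $\ell$ has comoving radius $r=uR$, where
$$
u=\ell H_0\,e^{-N}. \tag{6}
$$
We take $u\le1/8$ and apply (5) with three choices of $C$.

For $C=B_{R/4}$, of volume $\pi R^3/48$, we obtain the behavior in a typical region:
$$
\delta_{\rm rms}\le205\,\ell H_0\sqrt{S_i}\;e^{-N}. \tag{7}
$$
This is the attractor theorem. For $\ell=1/H_0$ it covers every measurement that a comoving observer can make from then on.

Next take $C=B_{2r}$ and use balls of radius $3r$. Each of them contains $B_r(\mathbf 0)$, so
$$
\delta_r(\mathbf 0)\le220\sqrt{\ell H_0S_i}\;e^{-N/2}. \tag{8}
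$$
If $S_i$ bounds the relative entropy of every initial ball of radius $2/H_0$, then (8) holds for every comoving observer.

Finally, let $C$ be the set of centers in $B_{R/4}$ with $\delta_r\ge\epsilon$. Either $|C|<r^3$ or (5) applies. The volume fraction occupied by this set thus obeys
$$
f_\epsilon\le\max\left\{\left(205\,u\sqrt{S_i}/\epsilon\right)^6,\ 16u^3\right\}. \tag{9}
$$

Now compare with rapid roll. For the coherent state describing (1) with $v=0$, Appendix B gives, at every point,
$$
\delta_r\ge\operatorname{erf}\left(\ell H_0\sqrt{S_i/24}\;e^{-N}\right). \tag{10}
$$
The same combination of parameters appears in (7) and (10). In this sense no conformal matter relaxes more slowly than $\phi\propto1/a$. The weaker rate in (8) is also optimal. It is attained by a wave that converges on the observer at the time of the measurement.

## 5 Efoldings of Inflation and Warping

In [3], inflation continues as long as the field is far enough from its vacuum value. We generalize this as follows. Suppose that some yes/no measurement in a region of physical radius $\ell$ indicates that inflation is still under way. Suppose also that the probability of "yes", averaged over $B_{R/4}$, exceeds its vacuum value by $\epsilon$. For rapid roll the measurement asks whether the smeared field exceeds $\phi_f$.

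Since $\epsilon\le\delta_{\rm rms}$, Eq. (7) gives
$$
N\le\ln(\ell H_0)+\ln\max\left\{8,\ 205\sqrt{S_i}/\epsilon\right\}. \tag{11}
$$
For $\epsilon=1/2$ and $S_i\ge1$, Eq. (10) shows that rapid roll comes within seven efolds of this bound.

To see how large $S_i$ can be, consider the solutions (1), with initial energy density $\rho_i=v^2/2a_i^4$. Appendix B gives
$$
S_i=\left(\frac{2\phi_i^2}{3M_p^2}+\frac{16\rho_i}{5V_0}\right)S_{dS}. \tag{12}
$$
Once inflation has begun we have $\rho_i\le V_0$, and a positive effective Planck mass requires $\phi_i^2<6M_p^2$. Hence
$$
S_i\le\tfrac{36}{5}\,S_{dS}. \tag{13}
$$
For a general CFT we take (13) as a hypothesis on the initial state. Section 6 gives a version that does not need it.

With (13), $\epsilon=1/2$ and $H_0<M_{Pl}$, Eq. (11) becomes
$$
N\le\ln(\ell M_{Pl})+7.6 . \tag{14}
$$
If the end of inflation is triggered at the warped scale $\ell^{-1}=M_{Pl}e^{-A}$, then
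$$
N\le A+7.6 . \tag{15}
$$
If the trigger may use a whole Hubble region, then
$$
N\le\tfrac12\ln S_{dS}+7.1=\ln(M_p/H_0)+O(1). \tag{16}
$$

These are the two estimates of [3], now with a controlled additive constant and for every conformal theory. To the extent that a throat is described by an exact CFT, they cover relativistic brane motion, angular motion, stacks of branes and their quantum fluctuations.

Equation (16) is much stronger than the general entropy bound $N\lesssim S_{dS}$ [13]. It has the form of the trans-Planckian censorship conjecture [14], although no assumption about quantum gravity was used to derive it. It limits inflation that is timed by the state of the inflaton sector. It does not limit the lifetime of a false vacuum that decays by nucleation.

## 6 Another Example: the Closed Universe

In a closed universe the energy alone suffices. Let $\omega$ be any density matrix of the CFT on the unit three-sphere, with mean energy $\mathsf E$ above the ground state. For caps of angular radius $\theta\le0.1$, averaged over the sphere, Appendix A gives
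$$
\delta_{\rm rms}\le140\,\theta\sqrt{\mathsf E}. \tag{17}
$$
The energy $\mathsf E=2\pi^2a_i^4\rho_i$ is conserved, where $\rho_i$ is the initial mean energy density above the conformal vacuum. Also $\theta=\ell/a$. Therefore $\rho_i\le V_0$ implies
$$
\delta_{\rm rms}\le125\,(a_iH_0)\,\ell H_0\sqrt{S_{dS}}\;e^{-N}. \tag{18}
$$
If the universe starts inflating with a size of order $1/H_0$, the bounds (14)–(16) follow, with different constants and with no hypothesis on the entropy.

## 7 Summary

We have extended the rapid roll attractor from a classical homogeneous scalar to every four-dimensional CFT and every state of finite local relative entropy. The conclusions are:

i) A typical region approaches the conformal vacuum at least as fast as $\sqrt{S_i}\,e^{-N}$, with a universal constant. Rapid roll attains this rate.

ii) Each individual observer approaches the vacuum at least as fast as $\sqrt{S_i}\,e^{-N/2}$, which is also optimal.

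iii) For $S_i\lesssim S_{dS}$, a conformal inflaton can time at most $\ln(\ell M_{Pl})+O(1)$ efolds.

The metric has been kept of FRW form, so only a homogeneous mean stress tensor backreacts. The theory is assumed exactly conformal up to the measurement that ends inflation, which leaves out the Coulomb potential and the running of couplings along a real throat. Our numerical constants are not optimal. It would be interesting to know whether the free scalar also fixes the best constant in (5).

## Appendix A: Derivation of the Main Inequality

We use the following known facts.

- The conformal group acts unitarily on the theory extended to $\mathbb R\times S^3$, and it preserves $\Omega$. Let $V_+$ be the open forward light cone. Then $\Omega$ is cyclic and separating for $\mathcal A(V_++p)$. The modular Hamiltonian $K_p$ of this algebra is $2\pi$ times the generator of dilatations about $p$ [12].
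- Relative entropy decreases under restriction, and it bounds the trace distance by Pinsker's inequality $\delta^2\le S/2$ [15].
- Let $U$ be a unitary in an algebra with vacuum modular Hamiltonian $K$, and let $U$ be differentiable under the modular flow. Put $\omega^U=\omega(U^\dagger\cdot U)$. Araki's perturbation formula gives [16]
$$
S(\omega^U\|\omega_{\rm vac})=S(\omega\|\omega_{\rm vac})+\omega(U^\dagger KU-K). \tag{19}
$$

Write $\alpha_y$ for translation by $y$, and $e_0=(1,\mathbf 0)$. Throughout, $n=(1,\mathbf n)$ with $|\mathbf n|\le1$. The generator of $\alpha_{sn}$ is $G_n=P^0-\mathbf n\cdot\mathbf P\ge0$.

We call an operator *smooth* if it is norm $C^\infty$ under translations and dilatations. Any operator in a double cone is a weak limit of smooth ones in the same double cone with no larger norm. To see this, contract it slightly and then average over small translations and dilatations.

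We say that $\omega$ has *work at most $W$* in a forward cone $\mathcal R$ if it is normal on $\mathcal A(\mathcal R)$ and
$$
\omega(U^\dagger G_nU-G_n)\ge-W \tag{20}
$$
for all $n$ and all smooth unitaries $U\in\mathcal A(\mathcal R)$. Smoothness makes the operator in (20) bounded.

### Step 1. Relative entropy bounds the work

This step is a form of passivity [17], and is the easy half of Wall's conjecture proved in [18].

Let $\omega$ have relative entropy $S<\infty$ on $V_+$. For $T>0$ put $p=Tn$. Then $K_0-K_p=2\pi TG_n$, and
$$
V_++2Te_0\subset V_++p\subset V_+ .
$$
Let $S^{p}$ denote relative entropy on $V_++p$. Take a smooth unitary $U$ in the smallest cone, apply (19) in the two larger cones, and subtract:
$$
2\pi T\,\omega(U^\dagger G_nU-G_n)=\left[S^0(\omega^U)-S^p(\omega^U)\right]-\left[S^0(\omega)-S^p(\omega)\right].
$$
The first bracket is nonnegative and the second is at most $S$. Hence $\omega$ has work at most
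$$
W=\frac{S}{2\pi T}\qquad\text{in } V_++2Te_0 . \tag{21}
$$

### Step 2. The work bounds gradients

Assume (20). Let $O=\{|z^0|+|\mathbf z|<b\}$. Whenever $O+y\subset\mathcal R$, define a state on $\mathcal A(O)$ by $\omega_y=\omega\circ\alpha_y$, and put
$$
d(y,y')=\tfrac12\|\omega_y-\omega_{y'}\|,\qquad d(y)=\tfrac12\|\omega_y-\omega_{\rm vac}\| .
$$
These are suprema of continuous functions, so they are measurable.

Let $\Sigma$ be a graph $y^0=h(\mathbf y)$ with Lipschitz constant $\kappa<1$, such that $O+y\subset\mathcal R$ for $y\in\Sigma$. We claim that for every $n$ and every $L\ge b/3$,
$$
\left(\int_\Sigma d(y,y+Ln)^2\,d^3y\right)^{1/2}\le\frac{32}{3}\,\frac{L\,b\sqrt W}{(1-\kappa)^{3/2}} . \tag{22}
$$
The argument is a double commutator estimate, of the kind familiar from sum rules.

Fix $\tau>0$. Take finitely many points $y_j\in\Sigma$ whose projections lie on a cubic lattice of spacing $2(b+\tau)/(1-\kappa)$. For $j\ne k$ and $s,s'\in[0,\tau]$, the vector $w=y_j-y_k+(s-s')n$ satisfies
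$$
|\mathbf w|-|w^0|\ge(1-\kappa)|\mathbf y_j-\mathbf y_k|-2\tau\ge2b .
$$
So the tubes swept out by $O+y_j+sn$ are mutually spacelike.

Choose smooth self-adjoint $X_j\in\mathcal A(O)$ with $\|X_j\|\le1$, and set
$$
Y_j=\int_0^\tau\alpha_{y_j+sn}(X_j)\,ds,\qquad Z_j=i[G_n,Y_j]=\alpha_{y_j+\tau n}(X_j)-\alpha_{y_j}(X_j).
$$
Then $\|Y_j\|\le\tau$ and $\|Z_j\|\le2$, and operators with different $j$ commute.

For real $\lambda_j$ put $Y=\sum\lambda_jY_j$, $Z=\sum\lambda_jZ_j$ and $U=e^{iY}$. This is a smooth unitary in $\mathcal A(\mathcal R)$, and
$$
U^\dagger G_nU-G_n=\int_0^1e^{-isY}Ze^{isY}ds .
$$
The right-hand side differs from $Z$ in norm by at most $\frac12\|[Y,Z]\|\le2\tau\sum\lambda_j^2$. Thus (20) gives
$$
\sum_j\left[\lambda_j\,\omega(Z_j)+2\tau\lambda_j^2\right]\ge-W .
$$
Choosing $\lambda_j=-\omega(Z_j)/4\tau$, we find $\sum\omega(Z_j)^2\le8\tau W$. The supremum over each $X_j$ then yields
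$$
\sum_jd(y_j,y_j+\tau n)^2\le2\tau W .
$$
Integrating over the position of the lattice within one cell,
$$
\int_\Sigma d(y,y+\tau n)^2\,d^3y\le\frac{16\,\tau(b+\tau)^3W}{(1-\kappa)^3}.
$$

For $b/3\le\tau\le2b/3$ we have $(b+\tau)^3\le\frac{64}{9}b^2\tau$, which gives (22) with $L=\tau$. Any $L\ge b/3$ is an integer multiple of such a $\tau$. The translated surfaces $\Sigma+k\tau n$ satisfy the same hypotheses, so the triangle inequality gives (22) in general.

### Step 3. The state at infinity

Let $\mathcal N=\bigcap_T\mathcal A(V_++Te_0)$. We show that $\mathcal N$ contains only multiples of the identity.

This algebra is invariant under dilatations about any point. For $p\in V_+$, the modular groups of $\mathcal A(V_+)$ and $\mathcal A(V_++p)$ therefore both restrict to $\mathcal N$. Both satisfy the KMS condition for $\omega_{\rm vac}$ there, so they coincide on $\mathcal N$ by uniqueness of the modular group.

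The two flows differ by translations along $p$. As $p\in V_+$ is arbitrary, all translations act trivially on $\mathcal N$. Hence $X\Omega\propto\Omega$ for $X\in\mathcal N$, and $X$ is a scalar because $\Omega$ is separating.

Now let $X\in\mathcal A(O)$ and $y_k^0-|\mathbf y_k|\to\infty$. Every weak cluster point of $\alpha_{y_k}(X)$ lies in $\mathcal N$, and by invariance of the vacuum it equals $\omega_{\rm vac}(X)$. Since $\omega$ is normal,
$$
\omega_{y_k}(X)\to\omega_{\rm vac}(X). \tag{23}
$$

### Step 4. Gradients bound the distance from the vacuum

Let $\Sigma$ be as in Step 2, with $\kappa\le1/2$. Let $y_0$ be a random point of $\Sigma$ whose density with respect to $d^3y$ is at most $1/\mathcal V$, where $\mathcal V^{1/3}\ge b/2$. Write $\|\cdot\|_2$ for the root mean square. We claim that
$$
\|d(y_0)\|_2\le64\,b\sqrt W\,\mathcal V^{-1/6}. \tag{24}
$$
The split into short and long distances below follows Hedberg's proof of the Sobolev inequality [19].

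Choose $\mathbf n_0,\mathbf n_1,\dots$ uniformly in the unit ball, independently of each other and of $y_0$. Put
$$
L_k=0.7\cdot2^k\,\mathcal V^{1/3},\qquad y_{k+1}=y_k+L_kn_k .
$$
Then $L_k\ge b/3$. The steps are future directed and causal, so $O+y_k\subset\mathcal R$.

Conditioning on $n_0$ and using (22), we get
$$
\|d(y_0,y_1)\|_2\le\frac{32}{3}\,2^{3/2}L_0\,b\sqrt{W/\mathcal V}.
$$
For $k\ge1$, condition on $y_{k-1}$ and $n_k$. Then $y_k$ is uniform in a ball of radius $L_{k-1}$ on a flat time slice. Equation (22) with $\kappa=0$ gives
$$
\|d(y_k,y_{k+1})\|_2\le\frac{32}{3}\,L_k\,b\sqrt{\frac{3W}{4\pi L_{k-1}^3}}=\frac{32}{3}\,b\sqrt{\frac{3W}{\pi L_{k-1}}} .
$$

Almost surely $|\mathbf n_k|\le1/2$ infinitely often, so $y_k^0-|\mathbf y_k|\to\infty$. By (23),
$$
d(y_0)\le\sum_{k\ge0}d(y_k,y_{k+1}).
$$
Summing the estimates,
$$
\|d(y_0)\|_2\le\frac{32}{3}\left[0.7\cdot2^{3/2}+(2+\sqrt2)\sqrt{\frac{3}{0.7\pi}}\right]b\sqrt W\,\mathcal V^{-1/6}.
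$$
The numerical coefficient is less than $63.7$, which proves (24).

### Step 5. Return to the ball

Set $R=1$ by a dilatation, place the slice at $\eta=0$, and assume $S_R<\infty$. The conditions on $C$ force $r<0.41$, so all the small balls lie in $B_R$.

If $r>0.01$, the right-hand side of (5) exceeds $1.3\sqrt{S_R}$, and Pinsker's inequality already gives the result. We therefore assume $r\le0.01$.

Time translation by $\pi/2$ on $\mathbb R\times S^3$ maps the unit double cone onto $V_+$. It preserves spatial directions and acts as
$$
y^0\pm|\mathbf y|=F(\eta\pm|\mathbf x|),\qquad F(w)=\frac{1+w}{1-w}.
$$
It preserves the vacuum, and hence relative entropies and trace distances. We check the hypotheses of Step 4 in turn.

- The ball $|\mathbf x|\le1/4$ at $\eta=0$ maps to the graph $y^0=\sqrt{1+|\mathbf y|^2}$, with $\mathbf y=2\mathbf x/(1-|\mathbf x|^2)$. On it $|\mathbf y|\le8/15$, so $\kappa\le8/17<1/2$.
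- The Jacobian of $\mathbf x\mapsto\mathbf y$ is at least $8$. For $\mathbf x$ uniform in $C$ we may therefore take $\mathcal V=8|C|$.
- The double cone of $B_r(\mathbf x)$ has tips $(\pm r,\mathbf x)$. Their images differ from the image $y$ of the center by vectors with $|\Delta y^0|+|\Delta\mathbf y|\le rF'(0.26)<3.7r$. The image of the double cone thus lies in $O+y$ with $b=3.7r$, and $\delta_r(\mathbf x)\le d(y)$. Also $\mathcal V^{1/3}\ge2r\ge b/2$.
- We have $y^0-|\mathbf y|\ge3/5$ and $b\le0.037$, so $O+y\subset V_++0.56\,e_0$. By (21) we may take $W=S_R/(0.56\pi)$.

Substituting into (24) gives (5), with the coefficient
$$
\frac{64\times3.7}{\sqrt{2\times0.56\pi}}<127 .
$$

### The closed universe

Map a hemisphere of $S^3$ at the given time stereographically onto the ball $|\mathbf y|\le1$ at $y^0=0$, and take for $\mathcal R$ any sufficiently large forward cone.

Twice the Hamiltonian on $S^3$ is the sum of $P^0$ and a positive special conformal generator. Hence $\omega(G_n)\le2\omega(P^0)\le4\mathsf E$. Since $U^\dagger G_nU\ge0$, Eq. (20) holds with $W=4\mathsf E$.

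The uniform distribution on the hemisphere has density $8/[\pi^2(1+|\mathbf y|^2)^3]$, so we may take $\mathcal V=\pi^2/8$. Within angular distance $0.1$ of the hemisphere, the projection stretches lengths by at most $1/(1-\sin0.1)<1.12$. We may therefore take $b=1.12\,\theta$.

Equation (24) now gives (17) on each hemisphere, with a coefficient below $139$.

## Appendix B: The Free Conformal Scalar

For the coherent state associated with a classical solution $\varphi$, the relative entropy in a ball is [20]
$$
S_R=\pi\int_{B_R}\frac{R^2-|\mathbf x|^2}{R}\,\frac{\varphi'^2+|\nabla\varphi|^2}{2}\,d^3x+\frac{\pi}{R}\int_{B_R}\varphi^2\,d^3x , \tag{25}
$$
where the prime denotes $\partial_\eta$. For a homogeneous solution this becomes
$$
S_R=\frac{4\pi^2}{3}R^2\varphi^2+\frac{4\pi^2}{15}R^4\varphi'^2 .
$$
Evaluating it at radius $2/(a_iH_0)$ gives (12).

For a lower bound on $\delta_r$, measure the average of the field over $B_r(\mathbf x)$. The vacuum two-point function at equal times is $1/(4\pi^2|\mathbf x-\mathbf x'|^2)$, and the mean of $|\mathbf x-\mathbf x'|^{-2}$ over the ball is $9/(4r^2)$. The result is therefore Gaussian with standard deviation $3/(4\pi r)$.

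If $\varphi=\varphi_0>0$ on the ball, the coherent state shifts this Gaussian by $\varphi_0$. Asking whether the result exceeds $\varphi_0/2$ gives
$$
\delta_r(\mathbf x)\ge\operatorname{erf}\left(\frac{\sqrt2\,\pi}{3}\,r\varphi_0\right). \tag{26}
$$
For (1) with $v=0$ we have $S_i=\frac{4\pi^2}{3}(2R)^2\varphi_0^2$, and (26) becomes (10).

Finally, fix a smooth function $\chi$ of compact support that equals $1$ on the ball of radius $2$. At the time of the measurement take $\varphi=\varphi_0\,\chi(\mathbf x/L)$ and $\varphi'=0$, with $r\le L\le R/4$. The conserved classical energy $E_{\rm cl}$ is a constant times $L\varphi_0^2$.

Hardy's inequality $\int\varphi^2/|\mathbf x|^2\le4\int|\nabla\varphi|^2$, inserted in (25), gives $S_R\le9\pi RE_{\rm cl}$ and $S_i\le18\pi RE_{\rm cl}$. By (26), for all $|\mathbf x|\le L$,
$$
\delta_r(\mathbf x)\ge\operatorname{erf}\left(c\,r\sqrt{\frac{S}{RL}}\right),
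$$
where $S$ is either $S_R$ or $S_i$, and $c>0$ depends only on $\chi$.

Taking $C=B_L$ shows that (5) is optimal up to its constant. Taking $L=r$ shows the same for (8).
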